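\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{subsection}
\renewcommand{\theequation}{\thesubsection.\Alph{equation}}

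\title{Motivic intersection complex without Morel truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Vaish: if the boundary fibres of a proper map with smooth source are built from abelian varieties of dimension at most two, then the motivic intermediate extension exists and has the same endomorphisms as the motive it extends. A splitting argument for Chow motives over a field reduces the required vanishing to the theorem of the cube.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This article gives a short proof of the main theorem of Vaish's paper \cite{V2}.

Let $j:V\hookrightarrow X$ be a smooth dense open subset of an irreducible variety in characteristic $0$, and let $N$ be a Chow motive over $V$. Following Wildeshaus \cite{W1}, one looks for a Chow motive $j_{!*}N$ over $X$ which extends $N$ and for which
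\[
\End(j_{!*}N)\longrightarrow\End(N)
\]
is bijective. We call such an object a \emph{strong} intermediate extension. It is unique up to a unique isomorphism inducing the identity on $N$. If one only asks that the kernel consist of nilpotent elements, one gets the \emph{weak} intermediate extensions, which were constructed for Baily--Borel compactifications in \cite{W2}. Vaish's theorem gives a condition on the boundary under which the strong extension exists.

\subsection{}\label{intro:statement}
For a field $K$, let $DM_2^{Ab}(K)$ be the thick triangulated category generated by all Tate twists of motives of abelian varieties of dimension $\le2$. A proper map $\pi:Y\to X$ is \emph{of abelian type of relative dimension $\le 2$} over a Zariski point $x$ if the irreducible components of $Y_x$ and all their intersections are smooth, with motives in $DM_2^{Ab}(k(x))$ \cite[3.2.5]{V2}.

\begin{theorem*}[See \ref{cor:vaish} and \ref{thm:main}]
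Let $\pi:Y\to X$ be proper with $Y$ smooth, and of abelian type of relative dimension $\le2$ over every point of $X-V$. Let $N$ be a summand of $j^*\pi_*1_Y$ whose realization is a shifted local system $\LL[-n]$. Then $N$ has a strong intermediate extension. It is a summand of $\pi_*1_Y$, it realizes to $IC_X(\LL)[-n]$, and every weak intermediate extension of $N$ is isomorphic to it.
\end{theorem*}

This contains both forms of the theorem in \cite{V2}, where $\pi$ is moreover an abelian scheme over $V$. The form \cite[3.2.7]{V2} assumes that a weak extension exists and realizes to the intersection complex. Our proof of that form is complete at \ref{cor:vaish}. The form in the introduction of \cite{V2} omits this assumption, so we also prove existence. The argument works under a somewhat weaker condition on the fibres, which allows $h^1$ and $h^2$ of abelian varieties of any dimension (see \ref{situation}).

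\subsection{}
The proof in \cite{V2} has three layers. It builds motivic analogues of S.~Morel's truncations over a field, using the vanishing of $\Hom$ groups in all shifts established in \cite{V1}. It glues these truncations over $X$. It then identifies $j_{!*}N$ with a truncation, by spreading out abelian varieties, bounding the weights of perverse cohomology sheaves, and applying the conservativity theorem for relative motives \cite{W4}. We need none of these steps.

The reason is that a single group has to vanish at each boundary point $x$, namely $\Hom(x^*A,x^!A)$ for $A=j_{!*}N$, and this group is governed by ordinary Chow groups. Indeed $x^*A$ has Chow weights $\le0$ and $x^!A$ has Chow weights $\ge0$. So there is a complex
\[
x^*A\xrightarrow{\ \alpha\ }P\xrightarrow{\ u\ }P_1,
\]
exact on cohomology, in which $P$ and $P_1$ are Chow motives and every map $x^*A\to x^!A$ factors through $\alpha$. The cohomology of $x^*A$ lies in degrees below $c=n+\codim x$. Hence $u$ is split injective on the part of $P$ of degree $\ge c$. An eigenvalue computation on divisors shows that there are no nonzero maps from lower to higher degree, and it follows that $\alpha$ lands in the part of $P$ of degree $<c$. The dual argument shows that this part has no nonzero map to $x^!A$. All that remains of conservativity is the splitting of $u$, a direct consequence of classical theorems of Lieberman, Jannsen and Kimura.

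\subsection{}
From \cite{V2} we keep the plan of comparing stalks and costalks one Zariski point at a time. Combining the three classical theorems with Bondarko's weights is an idea of Wildeshaus \cite{W2,W3}, and it also underlies \cite{W4}. Our splitting step is a substitute for his minimal weight filtrations, the weight argument \ref{lem:weights} occurs in \cite[\S1]{W3}, and \S\ref{sec:existence} is a direct version of his construction in \cite{W2}. In \cite{W5} he obtains strong extensions from weights alone when the boundary avoids weights $0$ and $1$, a condition not assumed here. Vanishing of maps from lower to higher degree was used, in conjectural form, in the motivic decomposition theorem of Corti and Hanamura \cite{CH}. Finally, Rastogi and Vaish \cite{RV} treat all threefolds with constant coefficients, using refined truncations and conservativity. Neither their theorem nor the one above contains the other.

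\subsection{Outline}
Section \ref{sec:prelim} states the standard results that we use. The vanishing over a field is proved in \S\ref{sec:field} and carried over to $X$ in \S\ref{sec:spread}. Existence is proved in \S\ref{sec:existence}, and \S\ref{sec:shimura} recovers the application to Shimura varieties.

\subsection{Notation}
The base field $k$ has characteristic $0$, and varieties are reduced, separated and of finite type over $k$. The letter $K$ denotes any field of characteristic $0$. Motives and Chow groups have rational coefficients. We put $E\{m\}=E(m)[2m]$, and write $\langle\mathcal S\rangle$ for the smallest triangulated subcategory containing $\mathcal S$ and closed under summands.

\section{Preliminaries}\label{sec:prelim}

\subsection{Motivic sheaves}

\begin{para}
Let $DM(S)$ be the category of constructible Beilinson motives over $S$ \cite{CD1}. It is idempotent complete and has the six operations. The category $DM(K)$ is rigid. For $f:Y\to\Spec K$ we put $h(Y)=f_*1_Y$.

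If $i:Z\hookrightarrow X$ is closed with open complement $U$, localization gives an exact sequence
\begin{equation}\label{eq:loc}
\Hom(i^*A,i^!A')\to\Hom(A,A')\to\Hom(A|_U,A'|_U)\to\Hom(i^*A,i^!A'[1]),
\end{equation}
whose first map sends $\phi$ to the composite $A\to i_*i^*A\xrightarrow{i_*\phi}i_*i^!A'\to A'$. If $x$ is a generic point of $Z$, we write $x^*A$ and $x^!A$ for the restrictions of $i^*A$ and $i^!A$ to $\Spec k(x)$. They do not depend on $Z$. \emph{Continuity} says that $DM(k(x))$ is the $2$-colimit of the categories $DM(S)$, over the open neighbourhoods $S$ of $x$ in $Z$. Likewise $DM(K)$ is the $2$-colimit of the $DM(K_0)$, over the finitely generated subfields $K_0\subset K$.
\end{para}

\begin{para}[Weights]\label{weights}
The category $DM(S)$ carries the bounded Chow weight structure \cite{He,Bo2}. The shift $[1]$ raises weights by one, and there is no nonzero map from an object of weights $\le0$ to one of weights $\ge1$. Objects of weight $0$ are called \emph{Chow motives}. They include the summands of $\pi_*1_Y$ for $\pi$ proper and $Y$ smooth. Over a field they are the classical Chow motives, and duality reverses weights.

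If $A$ is a Chow motive over $X$, then $i^*A$ and $x^*A$ have weights $\le0$, while $i^!A$ and $x^!A$ have weights $\ge0$ \cite[\S\S2.2--2.3]{Bo2}. So the last term of \eqref{eq:loc} vanishes for Chow motives: \emph{restriction to an open subset is full on Chow motives}.

If $\mathcal C$ is a class of Chow motives closed under finite sums and summands, then the weight structure restricts to one on $\langle\mathcal C\rangle$, with heart $\mathcal C$ \cite[4.3.2(II), 5.2.1]{Bo1}.
\end{para}

\begin{para}[Realization]
Fix a prime $\ell$. The realization $r:DM(S)\to D^b_c(S,\Q_\ell)$ commutes with the six operations \cite[7.2.24]{CD2}. For $E\in DM(K)$, let $H(E)=\bigoplus_aH^a(E)$ be the cohomology of the geometric stalk of $r(E)$. On Chow motives this is the usual $\ell$-adic cohomology.

Suppose that $K$ is finitely generated. For a Chow motive $P$, the Galois module $H^a(P)$ is pure of weight $a$ \cite{De}. An object $E$ of weights $\le m$ is built by extensions and summands from finitely many $P[i]$ with $i\le m$. Hence the composition factors of $H^a(E)$ are pure of weights $\le a+m$. The same holds with $\ge$ in place of $\le$.
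\end{para}

\begin{lemma}\label{lem:weights}
Let $\theta:F\to E$ be a map in $DM(K)$, with $F$ of weights $\ge0$ and $E$ of weights $\le0$.
\begin{enumerate}
\item If the cone of $\alpha:E\to P$ has weights $\le0$, then $H(\alpha)$ is injective on $\im H(\theta)$.
\item If the cone of $\beta:Q\to F$ has weights $\ge1$, then $\im H(\theta\beta)=\im H(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity the data descend, with their weight bounds, to a finitely generated field. There $\im H^a(\theta)$ is pure of weight $a$. The kernel of $H^a(\alpha)$ is a quotient of $H^{a-1}(\Cone\alpha)$, so it has weights $<a$. The cokernel of $H^a(\beta)$ embeds in $H^a(\Cone\beta)$, so it has weights $>a$.
\end{proof}

\subsection{Chow motives of abelian varieties}

\begin{para}
Let $B/K$ be an abelian variety of dimension $g$. By \cite[3.1]{DM} there is a decomposition $h(B)=\bigoplus_{l=0}^{2g}h^l(B)$, compatible with field extensions, such that $h^l(B)$ has cohomology only in degree $l$ and $[2]^*$ acts on it as $2^l$. Poincar\'e duality and the Lefschetz isomorphism of \cite{Ku} give
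\begin{equation}\label{eq:lefschetz}
h^{2g-l}(B)\cong h^l(B)\{l-g\},\qquad h^l(B)^\vee\cong h^l(B)\{l\}.
\end{equation}
\end{para}

\begin{para}\label{classical}
Call a Chow motive over $K$ \emph{abelian} if over $\overline K$ it is a summand of a finite sum of motives $h(B)\{m\}$. On abelian motives homological and numerical equivalence agree, by Lieberman \cite{Li}. Numerical motives form a semisimple abelian category with finite-dimensional $\Hom$ spaces, by Jannsen \cite{Ja}. This gives (1) and (2) below, and (3) is Kimura's nilpotence theorem \cite[7.5, 9.1]{Ki}. For abelian motives $P$ and $Q$:
\begin{enumerate}
\item for every $u:Q\to P$ there is $v:P\to Q$ with $H(uvu)=H(u)$;
\item the image of $\End(P)$ under $H$ has finite dimension over $\Q$;
\item every $t\in\End(P)$ with $H(t)=0$ is nilpotent.
\end{enumerate}
\end{para}

\begin{lemma}\label{lem:split}
A map $u$ of abelian motives which is injective on cohomology has a left inverse.
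\end{lemma}

\begin{proof}
Take $v$ as in (1). Then $H(vu)=1$, so $vu$ is invertible by (3).
\end{proof}

\subsection{(Motivic) intersection complex}

\begin{para}
Let $j:V\hookrightarrow X$ be smooth, open and dense in an irreducible variety, and let $\LL$ be a local system on $V$. We normalize $IC_X(\LL)$ so that it restricts to $\LL$. Let $A\in DM(X)$ satisfy $r(j^*A)\cong\LL[-n]$. By \cite[2.1.9, 2.2.12]{BBD}, we have $r(A)\cong IC_X(\LL)[-n]$ if and only if, for all $x\in X-V$,
\begin{equation}\label{eq:support}
H^a(x^*A)=0\ \text{ for }a\ge n+\codim x,\qquad H^a(x^!A)=0\ \text{ for }a\le n+\codim x.
\end{equation}
\end{para}

\begin{definition}
Let $A$ be a Chow motive over $X$ with an isomorphism $j^*A\cong N$. It is a \emph{weak} (resp.\ \emph{strong}) \emph{intermediate extension} of $N$ if every element of the kernel of the surjection $\End(A)\to\End(N)$ is nilpotent (resp.\ zero).
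\end{definition}

Either condition excludes nonzero summands supported on $X-V$, since the projector onto such a summand lies in the kernel. So the strong notion is that of \cite[2.4.3]{V2}, and the extensions of \cite[2.4.1]{V2} are weak in our sense. We recall a standard lemma (cf.\ \cite[2.4.2]{V2}) with its proof.

\begin{lemma}\label{lem:summand}
Let $A$ be a weak intermediate extension of $N$, and let $M$ be a Chow motive over $X$ such that $N$ is a summand of $j^*M$. Then $A$ is a summand of $M$. If $M$ is also a weak intermediate extension of $N$, then $A\cong M$ as extensions of $N$.
\end{lemma}

\begin{proof}
Lift $N\to j^*M\to N$ to $A\xrightarrow{a}M\xrightarrow{b}A$ by fullness. Then $1-ba$ is nilpotent, so $ba$ is invertible. In the second case $ab$ is invertible too.
\end{proof}

\section{Main results}

\subsection{Vanishing over a field}\label{sec:field}

\begin{definition}
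A \emph{generator} is a Chow motive $q_*h^l(B)\{m\}$, where $q:\Spec K'\to\Spec K$ is a finite field extension, $B$ is an abelian variety over $K'$, $0\le l\le2$ and $m\in\Z$. Its \emph{degree} is $l-2m$, the only degree in which it has cohomology. Let $\T(K)\subset DM(K)$ be the thick triangulated subcategory spanned by the generators.
\end{definition}

By \eqref{eq:lefschetz}, the dual of a generator is a generator of the opposite degree, so $\T(K)$ is stable under duality. By the same formula, $h^3$ and $h^4$ of an abelian surface are generators, so $DM_2^{Ab}(K)\subset\T(K)$.

\begin{lemma}\label{lem:divisors}
If $G$ and $G'$ are generators with $\deg G<\deg G'$, then $\Hom(G,G')=0$.
\end{lemma}

\begin{proof}
Field extension is injective on rational Chow groups. So we may assume that $K=\overline K$, $G=h^l(B)\{m\}$ and $G'=h^{l'}(B')\{m'\}$. Put $p=l-m+m'$. By \eqref{eq:lefschetz},
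\[
\Hom(G,G')=\Hom\bigl(1,h^l(B)\otimes h^{l'}(B')\{p\}\bigr)\subset CH^p(B\times B'),
\]
and $[2]^*$ acts on this subspace as $2^{l+l'}$. The hypothesis on degrees reads $2p<l+l'$. Since $l+l'\le4$, we get $p\le1$. Now $CH^p=0$ for $p<0$, and $[2]^*$ is the identity on $CH^0$. On $CH^1$ the theorem of the cube gives $[2]^*=3+[-1]^*$, whose eigenvalues lie in $\{2,4\}$. So no eigenvalue exceeds $2^{2p}$, and the subspace is zero.
\end{proof}

\begin{lemma}\label{lem:triangle}
Every $E\in\T(K)$ of weights $\le0$ lies in a distinguished triangle
\[
E\xrightarrow{\ \alpha\ }P\xrightarrow{\ \delta\ }E_1\longrightarrow E[1]
\]
with $P$ a finite sum of generators and $E_1\in\T(K)$ of weights $\le0$. Every map from $E$ to an object of weights $\ge0$ factors through $\alpha$.
\end{lemma}

\begin{proof}
By \ref{weights}, there is a weight decomposition $E_1[-1]\to E\to P$ in $\T(K)$, with $E_1$ of weights $\le0$ and $P$ of weights $\ge0$. Being an extension of $E_1$ by $E$, the object $P$ has weight $0$, so it is a summand of a finite sum of generators. Add a complement to both $P$ and $E_1$. The last assertion holds because $E_1[-1]$ has weights $\le-1$.
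\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $E,F\in\T(K)$ and $c\in\Z$. Assume that $E$ has weights $\le0$ and cohomology only in degrees $<c$, and that $F$ has weights $\ge0$.
\begin{enumerate}
\item Every map $E\to F$ factors through a finite sum of generators of degree $<c$.
\item If $F$ has cohomology only in degrees $\ge c$, then $\Hom(E,F)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply \ref{lem:triangle} to $E$, and then to $E_1$ to get $\alpha_1:E_1\to P_1$. Put $u=\alpha_1\delta:P\to P_1$. Then $u\alpha=0$, and \ref{lem:weights}(1) applied to $\delta$ gives
\[
\ker H(u)=\ker H(\delta)=\im H(\alpha).
\]
This space lies in degrees $<c$. Sort the generators by degree to write $P=P^{<c}\oplus P^{\ge c}$. The restriction of $u$ to $P^{\ge c}$ is injective on cohomology, so by \ref{lem:split} it has a left inverse $s:P_1\to P^{\ge c}$. The map $su$ vanishes on $P^{<c}$ by \ref{lem:divisors}. Thus $su$ is the projection $P\to P^{\ge c}$. Since $su\alpha=0$, the map $\alpha$ factors through $P^{<c}$, and so does every map $E\to F$.

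(2) By (1) it suffices to show that every $\psi:P^{<c}\to F$ is zero. The object $F^\vee\in\T(K)$ has weights $\le0$ and cohomology only in degrees $\le-c$. By (1) again, $\psi^\vee:F^\vee\to(P^{<c})^\vee$ factors through a sum of generators of degree $\le-c$. Its target is a sum of generators of degree $>-c$. So $\psi^\vee=0$ by \ref{lem:divisors}.
\end{proof}

\begin{remark}
The bound $l\le2$ is used only in \ref{lem:divisors}. That lemma is the known case $p\le1$ of Beauville's conjecture \cite{Be}, which predicts that $[2]^*$ has no eigenvalue greater than $2^{2p}$ on $CH^p$ of an abelian variety.
\end{remark}

\subsection{Spreading out}\label{sec:spread}

\begin{para}\label{situation}
In \S\ref{sec:spread} and \S\ref{sec:existence}, $j:V\hookrightarrow X$ is smooth, open and dense in an irreducible variety, $\pi:Y\to X$ is proper with $Y$ smooth, and $M=\pi_*1_Y$. We assume that
\begin{equation}\label{eq:hyp}
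h(Y_x)\in\T(k(x))\qquad\text{for all }x\in X-V.
\end{equation}
We fix a summand $N$ of $j^*M$ with $r(N)\cong\LL[-n]$, for a local system $\LL$.

Condition \eqref{eq:hyp} holds if $\pi$ is of abelian type of relative dimension $\le2$ over $X-V$. Indeed, the Mayer--Vietoris triangles for closed covers build $h(Y_x)$ from the motives of the components of $Y_x$ and of their intersections, and these lie in $DM_2^{Ab}(k(x))\subset\T(k(x))$.
\end{para}

\begin{lemma}\label{lem:stalks}
If $A$ is a summand of $M$ and $x\in X-V$, then $x^*A$ and $x^!A$ lie in $\T(k(x))$.
\end{lemma}

\begin{proof}
We may assume that $A=M$ and that $Y$ is connected. Proper base change gives $x^*M=h(Y_x)$. Let $i:Z\hookrightarrow X$ be the closure of $x$, and let $\mathbb D$ denote Verdier duality. Since $Y$ is smooth and $\pi$ is proper, $\mathbb D_XM\cong M\{\dim Y\}$, and hence $i^!M\{\dim Y\}\cong\mathbb D_Zi^*M$. Near $x$, the variety $Z$ is smooth and $i^*M$ is dualizable by continuity. Therefore $x^!M\cong h(Y_x)^\vee\{\dim Z-\dim Y\}$.
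\end{proof}

\begin{theorem}\label{thm:rigid}
Let $A$ be a summand of $M$ with $j^*A\cong N$ and $r(A)\cong IC_X(\LL)[-n]$. Then $A$ is a strong intermediate extension of $N$.
\end{theorem}

\begin{proof}
Let $x\in X-V$. By \ref{lem:stalks}, \ref{weights} and \eqref{eq:support}, we can apply \ref{prop:key} to $E=x^*A$, $F=x^!A$ and $c=n+\codim x$. Thus $\Hom(x^*A,x^!A)=0$.

Let $f\in\End(A)$ vanish on $V$. Choose $i:Z\hookrightarrow X$ minimal among the closed subsets of $X-V$ on whose complement $f$ vanishes. By \eqref{eq:loc}, $f$ comes from a map $\phi:i^*A\to i^!A$. Suppose that $Z\neq\emptyset$. Then $\phi$ vanishes at a generic point of $Z$, hence by continuity on a nonempty open subset $S\subset Z$. So $i_*\phi$, and with it $f$, vanishes on the complement of $Z-S$. This contradicts minimality. Therefore $Z=\emptyset$ and $f=0$.
\end{proof}

\begin{corollary}[{Vaish \cite[3.2.7]{V2}}]\label{cor:vaish}
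A weak intermediate extension of $N$ which realizes to $IC_X(\LL)[-n]$ is strong.
\end{corollary}

\begin{proof}
It is a summand of $M$ by \ref{lem:summand}, so \ref{thm:rigid} applies.
\end{proof}

\subsection{Existence}\label{sec:existence}

To remove the existence hypothesis we need one more input, the decomposition theorem \cite[\S6.1, 6.2.5]{BBD}: over $\overline k$ and with coefficients in $\overline\Q_\ell$, the complex $r(M)$ is a finite sum of shifted simple perverse sheaves. The same then holds for each of its summands.

\begin{proposition}\label{prop:exist}
There is a summand $A$ of $M$ with $j^*A\cong N$ and $r(A)\cong IC_X(\LL)[-n]$.
\end{proposition}

\begin{proof}
Let $U\supset V$ be a maximal open subset over which such a summand $A_U$ of $M|_U$ exists. Suppose that its complement $i:Z\hookrightarrow X$ is nonempty, and let $x$ be a generic point of $Z$. To \emph{shrink} will mean to remove from $X$ a closed subset of $Z$ not containing $x$. By continuity, any finite set of objects, maps and identities over $k(x)$ extends to $Z$ after shrinking. We extend $A_U$ to $X$ after shrinking, which contradicts the maximality of $U$.

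\emph{Lifting the projector.} Let $e\in\End(M|_U)$ be a projector with image $A_U$, and lift it to $f\in\End(M)$ by fullness. Then $g=f^2-f$ comes from a map $i^*M\to i^!M$. At $x$ this map factors through a sum of generators, by \ref{lem:stalks} and \ref{lem:triangle}. So, after shrinking, $g$ is a composite $M\xrightarrow{a}i_*G\xrightarrow{b}M$ with $G$ abelian at $x$. By \ref{classical}(2) and (3), there is a nonzero polynomial $\chi$ over $\Q$ with $\chi(ab)=0$ at $x$, hence on $Z$ after shrinking. Then $g\chi(g)=b\chi(ab)a=0$, so $\Q[f]$ has finite dimension. Idempotents lift along the surjection of commutative Artinian rings $\Q[f]\to\Q[e]$. We obtain a summand $A'$ of $M$ extending $A_U$.

\emph{Removing a boundary summand.} Let $\theta:x^!A'\to x^*A'$ be the canonical map, induced by $i_*i^!A'\to A'\to i_*i^*A'$. Take $\alpha:x^*A'\to P$ as in \ref{lem:triangle}, and take $\beta:Q\to x^!A'$ dual to the corresponding map for $(x^!A')^\vee$. Put $u=\alpha\theta\beta$. By \ref{lem:weights}, $H(u)$ and $H(\theta)$ have the same rank. Choose $v$ as in \ref{classical}(1) and put $t=vu$. Then $H(t)$ is a projector of this rank, so $t^2-t$ is nilpotent, and there is a projector $t'\in t\,\Q[t]$ with $H(t')=H(t)$.

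Let $R$ be the image of $t'$. Since $t'$ factors through $\theta$, the identity of $R$ is a composite $R\to x^!A'\xrightarrow{\theta}x^*A'\to R$. After shrinking, this gives by adjunction maps $i_*R\to A'\to i_*R$ whose composite is the identity. Write $A'=i_*R\oplus A$. The map $\theta$ is the sum of the canonical maps for $i_*R$ and for $A$. The first is an isomorphism, and $\dim H(R)=\rk H(\theta)$. Hence $x^!A\to x^*A$ is zero on cohomology.

\emph{The realization.} Decompose $r(A)$ over $\overline k$ into shifted simple perverse sheaves. For a term supported on $Z_{\overline k}$, the canonical map $i^!\to i^*$ is an isomorphism. By the previous step such a term has zero stalks above $x$, so it disappears after shrinking. Each remaining term is the intermediate extension of its restriction to $U_{\overline k}$, and these restrictions add up to $IC_U(\LL)[-n]$. So $r(A)\cong IC_X(\LL)[-n]$ after extension of scalars. By the criterion \eqref{eq:support}, the same holds before extension of scalars.
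\end{proof}

\begin{theorem}\label{thm:main}
In the situation of \ref{situation}, $N$ has a strong intermediate extension. It is a summand of $\pi_*1_Y$, it realizes to $IC_X(\LL)[-n]$, and every weak intermediate extension of $N$ is isomorphic to it.
\end{theorem}

\begin{proof}
Combine \ref{prop:exist}, \ref{thm:rigid} and \ref{lem:summand}.
\end{proof}

\subsection{Shimura varieties}\label{sec:shimura}

We end by recovering Vaish's application with constant coefficients.

\begin{para}\label{shimura}
Let $V$ be a connected component of a pure Shimura variety of neat level over its reflex field, and let $X$ be its Baily--Borel compactification. As in \cite{V2}, assume that the connected centre of the group is isogenous to the product of a $\Q$-split torus and a torus of compact type.

We use the following description of the boundary, from \cite{Pi} and \cite[\S8]{W2}. There is a smooth toroidal compactification $\pi:Y\to X$, an isomorphism over $V$, and there are compatible stratifications of $Y$ and $X$ with smooth strata. Each map between strata factors as $T\to B\to S$. Here $T\to B$ is surjective, the direct image of $1_T$ on $B$ is mixed Tate, and $B\to S$ is smooth and proper, with geometric fibres that are disjoint unions of abelian varieties.
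\end{para}

\begin{corollary}[{\cite[3.3.3, 3.3.4, 3.3.7]{V2}}]
If all these abelian varieties have dimension $\le2$, then $1_V$ has a strong intermediate extension to $X$. This is the case if $\dim V\le3$, and for the Siegel sixfold.
\end{corollary}

\begin{proof}
By duality, the direct image of $1_T$ with compact supports is also mixed Tate on $B$. By localization and base change, $h(Y_x)$ is therefore built from Tate twists of the motives $h(B_x)$. After a finite extension $q$ of $k(x)$, the fibre $B_x$ is a disjoint union of abelian varieties of dimension $\le 2$, and $h(B_x)$ is a summand of $q_*q^*h(B_x)$. So \eqref{eq:hyp} holds and \ref{thm:main} applies.

If $\dim V\le3$, the boundary of $Y$ has dimension $\le2$. For the Siegel sixfold, the abelian varieties over a boundary stratum of genus $g\in\{0,1,2\}$ have dimension $g(3-g)\le2$.
\end{proof}

\end{document}
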